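\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\numberwithin{equation}{section}

\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ll}{\mathfrak L}
\newcommand{\hb}{\mathfrak h_\beta}
\newcommand{\gep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\title[IPDSAW: an elementary proof of the shape theorem]
{Interacting partially directed self-avoiding walk. An elementary proof of the shape theorem}
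\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmona, Nguyen and P\'etr\'elis proved that a collapsed interacting partially directed self-avoiding walk of length $L$ forms one macroscopic bead, which converges on the scale $\sqrt L$ to a Wulff shape. We give a short proof of this result. A cyclic shift bounds the polymer measure by product measures, up to a power of $L$, and Chernoff's inequality then gives the width, the shape and the uniqueness of the bead together. No local limit theorem, large deviation principle or decomposition of the partition function into beads is used. The proof also yields the rate of convergence $L^{-1/4}\sqrt{\log L}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model and physical background}

In a poor solvent, the monomers of a polymer prefer contact with each other to contact with the solvent. When this preference is strong enough, the chain folds into a dense droplet. The interacting partially directed self-avoiding walk (IPDSAW), which goes back to Zwanzig and Lauritzen \cite{ZL}, is a planar model in which the shape of the droplet can be computed.

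A configuration is an $L$-step self-avoiding path in $\Z^2$ that starts at the origin, moves up, down or right, and ends with a step to the right. We encode it by its signed vertical stretches $l=(l_1,\dots,l_N)\in\Z^N$, each of which is followed by one horizontal step. Thus $N+\sum_i|l_i|=L$, and $N=N_L(l)$ is the horizontal extension. We set $l_0=l_{N+1}=0$. Each self-touching receives a reward $\beta>0$, so that the polymer measure is
\begin{equation}
P_{L,\beta}(l)=\frac{e^{\beta H_L(l)}}{Z_{L,\beta}},\qquad
H_L(l)=\sum_{i=1}^{N-1}\min(|l_i|,|l_{i+1}|)\,\mathbf 1_{\{l_il_{i+1}<0\}}.
\end{equation}

\subsection{The collapse transition}

Let $\bP_\beta$ be the law of a random walk started at $0$ whose increments $U_i$ satisfy $\bP_\beta(U_i=x)=e^{-\beta|x|/2}/c_\beta$ for $x\in\Z$, and put
\[
c_\beta=\frac{1+e^{-\beta/2}}{1-e^{-\beta/2}},\qquad
\Gamma(\beta)=c_\beta e^{-\beta},\qquad
\Ll(h)=\log\bE_\beta\big[e^{hU_1}\big]\quad(|h|<\beta/2).
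\]
The excess free energy $\tilde f(\beta)=\lim_L\frac1L\log Z_{L,\beta}-\beta$ is positive for $\beta<\beta_c$ and zero for $\beta\ge\beta_c$, where $\beta_c$ is the point at which the decreasing function $\Gamma$ equals $1$ (see \cite{BGW} and \cite[Theorem 1.3]{NP}). The hypothesis $\beta>\beta_c$ will be used only in the form $\Gamma(\beta)<1$.

\subsection{Main results}

Fix $\beta>\beta_c$. The function
\begin{equation}
\phi(h)=-\log\Gamma(\beta)-\Ll(h),\qquad |h|<\beta/2,
\end{equation}
is smooth, even and strictly concave. It is positive at $0$ and tends to $-\infty$ at $\pm\beta/2$, so it has a unique zero $b\in(0,\beta/2)$. Set
\begin{equation}\label{const}
K=\int_{-b}^b\phi(h)\,dh,\qquad a_\beta=\frac{2b}{\sqrt K},\qquad
\gamma^*_\beta(t)=\frac{\phi(b(1-2t))}{2b}\quad(0\le t\le1),
\end{equation}
and define the Wulff shape
\[
\cS_\beta=\big\{(x,y)\colon 0\le x\le a_\beta,\ |y|\le\tfrac12a_\beta\,\gamma^*_\beta(x/a_\beta)\big\}.
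\]
In \cite{CNP} these objects are defined through an optimization problem. Appendix \ref{appA} checks that the definitions agree.

A \emph{bead} is a maximal run of stretches in which consecutive stretches have a negative product. Its length is the sum of $1+|l_i|$ over the run, and $|I_{\max}|$ denotes the largest such length. The \emph{occupied region} $S_L(l)$ is the union of the closed unit squares centered at the sites of the path. For $0\le i\le N+1$, the \emph{envelopes} $\cE^+_i$ and $\cE^-_i$ are the larger and the smaller of $l_1+\dots+l_{i-1}$ and $l_1+\dots+l_i$. Their rescaled versions are $\tilde\cE^\pm(t)=\cE^\pm_{\lfloor t(N+1)\rfloor}/(N+1)$, $t\in[0,1]$.

Write $\gep_L=L^{-1/4}\sqrt{\log L}$, and let $d_H$ be the Hausdorff distance. In the four theorems below, $\beta>\beta_c$ is arbitrary and $C$ depends only on $\beta$. Each implies the theorem of \cite{CNP} with the same letter.

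\setcounter{atheo}{2}
\begin{atheo}[One bead]\label{thC}
$P_{L,\beta}\big(|I_{\max}|<L-C(\log L)^2\big)=O(1/L)$.
\end{atheo}

\begin{atheo}[Shape theorem]\label{thD}
$P_{L,\beta}\big(d_H(S_L(l)/\sqrt L,\cS_\beta)>C\gep_L\big)=O(1/L)$.
\end{atheo}

\begin{atheo}[Horizontal extension]\label{thE}
$P_{L,\beta}\big(|N_L(l)/\sqrt L-a_\beta|>C\gep_L\big)=O(1/L)$.
\end{atheo}

\begin{atheo}[Envelopes]\label{thF}
$P_{L,\beta}\big(\|\tilde\cE^\pm\mp\frac12\gamma^*_\beta\|_\infty>C\gep_L\big)=O(1/L)$.
\end{atheo}

\begin{remark}
These statements make up what \cite{CNP} singles out as its main result. Theorems A and B of that paper concern the free energy below $\beta_c$. They are not needed here, but Appendix \ref{appB} proves them for completeness.
\end{remark}

\begin{remark}
The non-uniform model of \cite{CNP} has an additional weight $(2/3)^N$. The proofs of Theorems C--F apply to it with $\frac23\Gamma(\beta)$ in place of $\Gamma(\beta)$.
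\end{remark}

\subsection{Relationship to earlier work}

Nguyen and P\'etr\'elis \cite{NP} represented the polymer as a random walk bridge $V$ with prescribed geometric area $\sum|V_i|$. Two difficulties remain after this reduction. Exponential tilting acts on the algebraic area $\sum V_i$ and not on the geometric one, and both the area and the endpoint are prescribed exactly.

Carmona, Nguyen and P\'etr\'elis \cite{CNP} handle them with a uniform two-dimensional local limit theorem and an estimate on the probability that the conditioned bridge stays positive. These give bounds on the one-bead partition function. A decomposition into beads then gives Theorem C with $(\log L)^4$, from which Theorem E is derived. Theorem F requires in addition a path large deviation principle and a separate treatment of the midpoints of the stretches. This approach is surveyed in \cite{CNPT}. Later work went further than we do: Carmona and P\'etr\'elis \cite{CP} identified the fluctuations of the envelopes on the scale $L^{1/4}$, and Legrand and P\'etr\'elis \cite{LP} used sharper local limit estimates to obtain the exact asymptotics of $Z_{L,\beta}$ and the tightness of $L-|I_{\max}|$.

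We replace this chain of results by two elementary arguments.
\begin{enumerate}
\item[(i)] After a cyclic shift and possibly a change of sign, the algebraic area of a bridge is at least its original geometric area (Lemma \ref{shift}). The shift is close to trivial when this inequality is close to an equality, which is how the single bead appears.
\item[(ii)] Half of a polymer can be grown until it passes the required length, and an interrupted last growth step gives that length exactly (Section \ref{seclow}). This bounds $Z_{L,\beta}$ from below to within a power of $L$.
\end{enumerate}

Several ingredients are borrowed. The linearly varying tilt is that of Dobrushin and Hryniv \cite{DH}. For an excursion with negative drift, Duffy and Meyn \cite{DM} found that the optimal profile is a rescaled logarithmic moment generating function, as in \eqref{const}. In the same setting, Perfilev and Wachtel \cite[Section 2]{PW} use a tilt whose range does not depend on the duration and then optimize over the duration; \eqref{exponent} is the analogue of their computation. Shifting a bridge to its minimum is Vervaat's transformation \cite{V}. Gluing two halves by the Cauchy--Schwarz inequality is classical for self-avoiding polygons \cite[Section 3.2]{MS}. The decomposition \eqref{mid} of the envelopes is from \cite{CNP}. To our knowledge, (i) and (ii) have not been used for this model before.

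\section{Preparation: the tools}

We recall the random walk representation in Section \ref{secrep}, introduce the tilted laws in Section \ref{sectilt}, and describe the cyclic shift in Section \ref{secshift}. Until the end of Section \ref{seclow}, $\beta>\beta_c$ is fixed and $L$ is large. The positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $\beta$. We write $a=a_\beta$ and $\gamma=\gamma^*_\beta$.

\subsection{Random walk representation}\label{secrep}

Given $l$, put $n=N+1$ and $V_i=(-1)^{i-1}l_i$. Then $V_0=V_n=0$, and the increments of $V$ are $U_i=(-1)^{i-1}(l_{i-1}+l_i)$. Since $\min(|x|,|y|)\mathbf 1_{\{xy<0\}}=\frac12(|x|+|y|-|x+y|)$, we have $H_L(l)=L-N-\frac12\sum_{i=1}^n|U_i|$. Therefore
\begin{equation}\label{rep}
P_{L,\beta}(l)=\frac1{z_L}\prod_{i=1}^n\omega(U_i),\qquad
\omega(x)=e^{-\beta-\beta|x|/2},\qquad z_L=e^{-\beta(L+1)}Z_{L,\beta}.
\end{equation}
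The envelopes are recovered from $V$ and the midpoints $M_i$ of the stretches:
\begin{equation}\label{mid}
\cE^\pm_i=M_i\pm\tfrac12|V_i|,\qquad M_i=\frac12\sum_{j=1}^i(-1)^{j-1}U_j,\qquad 0\le i\le n.
\end{equation}

\subsection{Large deviation estimates}\label{sectilt}

Since $\omega(x)=\Gamma(\beta)\bP_\beta(U_1=x)$, the formula
\begin{equation}\label{tilt}
q_h(x)=\omega(x)\,e^{hx+\phi(h)},\qquad |h|<\beta/2,
\end{equation}
defines a probability on $\Z$, with mean $-\phi'(h)$ and variance $-\phi''(h)$. Fix $\lambda_0>0$ such that $b+2\lambda_0<\beta/2$, and set
\[
b'=b+\lambda_0,\qquad r(j)=\sqrt{(j+\log L)\log L}.
\]

\begin{lemma}[Chernoff bound]\label{chernoff}
For every $p>0$ there is $C_p=C_p(\beta)$ such that, if $\xi_1,\dots,\xi_j$ are independent with laws in $\{q_h\colon|h|\le b'\}$, then
\[
\mathrm{Prob}\Big(\Big|\sum_{i=1}^j(\xi_i-\bE\xi_i)\Big|>C_p\,r(j)\Big)\le2L^{-p}.
\]
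\end{lemma}

\begin{proof}
If $\xi$ has law $q_h$ with $|h|\le b'$, and $|\lambda|\le\lambda_0$, Taylor's formula gives
\[
\log\bE e^{\lambda(\xi-\bE\xi)}=\phi(h)-\phi(h+\lambda)+\lambda\phi'(h)\le C\lambda^2.
\]
Take $\lambda=\pm\lambda_0(\log L)/r(j)$, so that $|\lambda|\le\lambda_0$ and $j\lambda^2\le\lambda_0^2\log L$. Markov's inequality bounds the probability by $2L^{C\lambda_0^2-\lambda_0C_p}$.
\end{proof}

The only estimate we need on the partition function is the following one. It is proved in Section \ref{seclow}, using only Sections \ref{secrep} and \ref{sectilt}.

\begin{proposition}[Lower bound]\label{lower}
There is $\kappa>0$ such that $z_L\ge L^{-\kappa}e^{-2\sqrt{KL}}$ for all large $L$.
\end{proposition}

\subsection{From geometric to algebraic area}\label{secshift}

Extend $V$ and $U$ to $\Z$ with period $n$. The sequences $V-\min V$ and $\max V-V$ have the same maximum $W^*=\max V-\min V$, and their sum is constantly $W^*$. Hence we may choose a sign $s$ such that $sV-\min(sV)$ has average at least $W^*/2$ over a period. Choose also $k\in\{0,\dots,n-1\}$ with $sV_{-k}=\min(sV)$, breaking ties by any fixed rule. Define
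\[
W_i=sV_{i-k}-sV_{-k},\qquad X_i=W_i-W_{i-1},\qquad \overline W=\frac1n\sum_{i=1}^nW_i.
\]
Then $W_0=W_n=\min W=0$, $\max W=W^*\le2\overline W$, and
\begin{equation}\label{inverse}
sV_i=W_{k+i}-W_k,\qquad sU_i=X_{k+i}.
\end{equation}
In particular, at most $2n$ configurations give the same vector $X=(X_1,\dots,X_n)$. Since $\sum_{i=1}^n|V_i|=L-N$, the area gained per column in passing from $|V|$ to $W$ is
\[
D=\overline W-\frac{L-N}n.
\]

\begin{lemma}[Area gain]\label{shift}
We have $D\ge0$. If $W^*>0$, then $D\ge W_k\,(2\overline W/W^*-1)$.
\end{lemma}

\begin{proof}
If $W^*=0$, then $V=0$ and $D=0$. Otherwise, consider the convex function $A(t)=\frac1n\sum_{i=1}^n|W_i-t|$. We have $A(0)=\overline W$ and $A(W^*)=W^*-\overline W$, so that
\[
\frac{L-N}n=A(W_k)\le\overline W-\frac{W_k}{W^*}\,(2\overline W-W^*)\le\overline W.\qedhere
\]
\end{proof}

\section{Geometry of the collapsed phase}

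In this section we prove Theorems \ref{thC}--\ref{thF} subject to Proposition \ref{lower}. Section \ref{secdom} defines one event of probability $1-O(1/L)$. On that event the rest of the argument is deterministic.

\subsection{Comparison with a product measure}\label{secdom}

Let $h_i=b(1-2i/n)$ and $\bQ_n=q_{h_1}\otimes\dots\otimes q_{h_n}$. The $i$-th coordinate has mean $\mu_i=-\phi'(h_i)=\gamma'(i/n)$. By \eqref{inverse}, the symmetry of $\omega$ and \eqref{tilt},
\[
\prod_{i=1}^n\omega(U_i)=\prod_{i=1}^n\omega(X_i)
=\bQ_n(X)\exp\Big(-\sum_{i=1}^nh_iX_i-\sum_{i=1}^n\phi(h_i)\Big).
\]
Summation by parts gives $\sum h_iX_i=2b\overline W=2bD+2bL/n+O(1)$. Since $\phi$ is Lipschitz on $[-b,b]$, we also have $\sum\phi(h_i)=nK/(2b)+O(1)$. Finally,
\begin{equation}\label{exponent}
\frac{2bL}n+\frac{nK}{2b}=2\sqrt{KL}+\frac K{2b}\,\frac{(n-a\sqrt L)^2}n.
\end{equation}
Thus \eqref{rep} and Proposition \ref{lower} give, for \emph{every} configuration $l$,
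\begin{equation}\label{dom}
P_{L,\beta}(l)\le CL^\kappa\,e^{-\Delta}\,\bQ_n(X),\qquad
\Delta=\frac K{2b}\,\frac{(n-a\sqrt L)^2}n+2bD.
\end{equation}
Both terms of $\Delta$ are nonnegative, by Lemma \ref{shift}.

Call $l$ \emph{typical} if $\Delta\le(\kappa+3)\log L$ and if, for every interval $J\subset\{1,\dots,n\}$,
\begin{equation}\label{reg}
\Big|\sum_{i\in J}(X_i-\mu_i)\Big|\le C_{\kappa+5}\,r(|J|),\qquad
\Big|\sum_{i\in J}(-1)^i(X_i-\mu_i)\Big|\le C_{\kappa+5}\,r(|J|).
\end{equation}

\begin{lemma}\label{typical}
$P_{L,\beta}(l\text{ is not typical})=O(1/L)$.
\end{lemma}

\begin{proof}
A change of sign turns $q_h$ into $q_{-h}$, so Lemma \ref{chernoff} applies to both sums in \eqref{reg}. As $n\le L+1$, there are $O(L^2)$ intervals, and \eqref{reg} fails with $\bQ_n$-probability $O(L^{-\kappa-3})$. A configuration that is not typical either violates \eqref{reg} or has $e^{-\Delta}\le L^{-\kappa-3}$. Summing \eqref{dom} over these configurations, with each $X$ counted at most $2n$ times, gives at most
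\[
CL^\kappa\sum_{n\le L+1}2n\cdot O(L^{-\kappa-3})=O(1/L).\qedhere
\]
\end{proof}

\subsection{The profile of a typical configuration}

For $i\in\Z$, let $d_i$ be the distance from $i$ to $n\Z$, and let $g_i=n\gamma(d_i/n)$. The function $\gamma$ is smooth, strictly concave, symmetric about $1/2$ and zero at $0$ and $1$. Hence $g_i=n\gamma(i/n)$ for $0\le i\le n$, and $cd_i\le g_i\le Cd_i$. Since $r(d)\le\eta(d+\log L)+\eta^{-1}\log L$ for every $\eta>0$, it follows that
\begin{equation}\label{cone}
x=g_i+O(r(d_i))\quad\Longrightarrow\quad cd_i-C\log L\le x\le C(d_i+\log L).
\end{equation}

\begin{lemma}\label{profile}
Uniformly over typical configurations and $0\le i\le n$,
\begin{equation}\label{three}
n=a\sqrt L+O(\gep_L\sqrt L),\qquad sV_i=g_i+O(r(d_i)),\qquad M_i=O(r(n)).
\end{equation}
Moreover, $r(n)=O(\gep_L\sqrt L)$.
\end{lemma}

\begin{proof}
\emph{Width.} Put $x=|n-a\sqrt L|$. The bound on $\Delta$ gives $x^2\le C(a\sqrt L+x)\log L$. Hence $x=O(\gep_L\sqrt L)$, and then $r(n)=O(\gep_L\sqrt L)=o(n)$.

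\emph{Profile.} Since $\gamma'$ is monotone and bounded, $\sum_{u<i\le v}\mu_i=g_v-g_u+O(1)$ for $0\le u\le v\le n$. Apply the first bound in \eqref{reg} to the shorter of $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$, and recall that $W_0=W_n=0$. By periodicity,
\begin{equation}\label{W}
W_i=g_i+O(r(d_i)),\qquad i\in\Z.
\end{equation}
In particular $\overline W/n=\int_0^1\gamma+o(1)$ and $W^*/n=\gamma(1/2)+o(1)$. By strict concavity, $\int_0^1\gamma$ exceeds the area $\frac12\gamma(1/2)$ of the inscribed triangle. Thus $2\overline W/W^*-1\ge c$, and Lemma \ref{shift} gives $W_k\le D/c=O(\log L)$. By \eqref{W} and \eqref{cone}, also $d_k=O(\log L)$.

Now $|d_{k+i}-d_i|\le d_k$, so $g_{k+i}=g_i+O(\log L)$ and $r(d_{k+i})=O(r(d_i))$. Since $r\ge\log L$, \eqref{inverse} and \eqref{W} yield $sV_i=g_i+O(r(d_i))$.

\emph{Midpoints.} The sequence $(\mu_i)_{i=1}^n$ is monotone and bounded, so its alternating sums over intervals are $O(1)$. By \eqref{reg}, those of $(X_i)_{i=1}^n$ are $O(r(n))$. By \eqref{mid} and \eqref{inverse}, $2M_i$ is a signed sum of at most two of the latter.
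\end{proof}

\subsection{Proof of Theorems \ref{thC}--\ref{thF}}

By Lemma \ref{typical}, we may assume that $l$ is typical. The first estimate in \eqref{three} is Theorem \ref{thE}. The other two, together with \eqref{mid}, give
\begin{equation}\label{env}
\cE^\pm_i=\pm\tfrac12\,n\gamma(i/n)+O(\gep_L\sqrt L),\qquad0\le i\le n.
\end{equation}
As $\gamma$ is Lipschitz, dividing by $n$ proves Theorem \ref{thF}.

For $1\le i\le n$, the sites of the path with abscissa $i-1$ are exactly those with ordinate in $[\cE_i^-,\cE_i^+]$. Hence \eqref{env} places $S_L(l)$ within Hausdorff distance $O(\gep_L\sqrt L)$ of
\[
\big\{(x,y)\colon0\le x\le n,\ |y|\le\tfrac12n\gamma(x/n)\big\}=\tfrac na\,\cS_\beta.
\]
Since $n/a=\sqrt L\,(1+O(\gep_L))$ and $\cS_\beta$ is bounded, Theorem \ref{thD} follows.

Finally, by \eqref{three} and \eqref{cone}, there is $C'$ such that $sV_i>0$ for $C'\log L\le i\le n-C'\log L$. Since $l_il_{i+1}=-V_iV_{i+1}$, these stretches belong to one bead. There are $O(\log L)$ other stretches, and each has length $O(\log L)$ by \eqref{cone}. This proves Theorem \ref{thC}.\qed

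\section{Proof of Proposition \ref{lower} (Lower bound)}\label{seclow}

For an integer sequence $y=(y_1,\dots,y_m)$, with $y_0=0$, define its size and its weight by
\[
\|y\|=\sum_{i=1}^m(1+|y_i|),\qquad w(y)=\prod_{i=1}^m\omega(y_i-y_{i-1}).
\]
The empty sequence has size $0$ and weight $1$. By \eqref{rep}, $z_L$ is the sum of $w(y)\omega(y_m)$ over all sequences of size $L$. Appending a zero shows that $z_{L+1}\ge\omega(0)z_L$, so we may assume that $L$ is even.

\subsection{Gluing two halves}

Let $F(x)$ be the total weight of the sequences of size $L/2$ with last entry $x$, and let $F=\sum_xF(x)$. If $y$ and $y'$ are both counted in $F(x)$, then $y$ followed by the reversal of $y'$ contributes $w(y)\omega(0)w(y')$ to $z_L$. The glued sequence determines $(y,y')$, because only one of its initial segments has size $L/2$. As $F(x)=0$ for $|x|\ge L/2$, the Cauchy--Schwarz inequality gives
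\begin{equation}\label{glue}
z_L\ge\omega(0)\sum_xF(x)^2\ge\omega(0)\,F^2/L.
\end{equation}
It remains to show that $F\ge L^{-C}e^{-\sqrt{KL}}$.

\subsection{Growing one half}

Let $\delta=\sqrt{K/L}$ and $\bar m=\lfloor b'/\delta\rfloor$. Under a probability $\bQ$, let $\xi_1,\dots,\xi_{\bar m}$ be independent, with $\xi_j$ of law $q_{j\delta}$. Start from the empty sequence $Y^0$. To obtain $Y^m$, put a zero in front of $Y^{m-1}$ and add $\xi_m$ to all entries:
\[
Y^m=(0,Y^{m-1})+\xi_m=(\xi_m,\ \xi_m+\xi_{m-1},\ \dots,\ \xi_m+\dots+\xi_1).
\]
The entries of $Y^m$ sum to $\sum_{j\le m}j\xi_j$. The function $\phi$ decreases on $[0,b']$ and is negative beyond $b$, so $\sum_{j=1}^m\phi(j\delta)\le K/(2\delta)$ for \emph{every} $m\le\bar m$. By \eqref{tilt}, each $y\in\Z^m$ with $\|y\|\le L/2$ therefore satisfies
\begin{equation}\label{ratio}
w(y)=\bQ(Y^m=y)\exp\Big(-\delta\sum_{i=1}^my_i-\sum_{j=1}^m\phi(j\delta)\Big)
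\ge\bQ(Y^m=y)\,e^{-\sqrt{KL}}.
\end{equation}

We check that the growth passes the size $L/2$. We have $\|Y^{\bar m}\|\ge\sum_{j\le\bar m}j\xi_j$. This sum has variance $O(\bar m^3)=O(L^{3/2})$ and mean $-\sum_{j\le\bar m}j\phi'(j\delta)=(\theta+o(1))L$, where
\[
\theta=-\frac1K\int_0^{b'}h\phi'(h)\,dh>-\frac1K\int_0^bh\phi'(h)\,dh=\frac1K\int_0^b\phi(h)\,dh=\frac12.
\]
By Chebyshev's inequality, $\bQ(\|Y^{\bar m}\|\ge L/2)\to1$. Lemma \ref{chernoff} with $j=p=1$ also provides an integer $R=O(\log L)$ such that $\bQ(\max_j|\xi_j|>R)\le2\bar m/L\to0$. Thus, with probability at least $1/2$, some $Y^m$ with $m<\bar m$ belongs to
\[
\cG=\big\{y\colon\ \|y\|<L/2\le\|(0,y)+x\|\ \text{ for some integer }x\in[-R,R]\big\}.
\]
Summing \eqref{ratio}, we obtain
\begin{equation}\label{G}
\sum_{y\in\cG}w(y)\ge e^{-\sqrt{KL}}\sum_{0\le m<\bar m}\bQ(Y^m\in\cG)\ge\tfrac12\,e^{-\sqrt{KL}}.
\end{equation}

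\subsection{Reaching the exact size}

For each $y\in\cG$, fix an $x$ as in the definition of $\cG$. Pass from $(0,y)$ to $(0,y)+x$ in $|x|$ sweeps, where a sweep adds $\operatorname{sign}(x)$ to the entries one at a time, from left to right. The size starts at $\|y\|+1\le L/2$, ends at $L/2$ or more, and changes by $\pm1$ at each move. Let $\hat y$ be the first sequence on the way whose size is exactly $L/2$.

The increments of $\hat y$ and $(0,y)$ differ by at most $R$ in the first position, and by $1$ in at most one other position. Hence
\[
w(\hat y)\ge e^{-\beta(R+1)/2}\,\omega(0)\,w(y).
\]
Moreover, $y$ can be recovered from $\hat y$, the sign of $x$ and the number of moves, which is at most $RL/2$. So each $\hat y$ has at most $RL+1$ preimages. By \eqref{G} and $R=O(\log L)$,
\[
F\ge\frac{\omega(0)\,e^{-\beta(R+1)/2}}{2(RL+1)}\,e^{-\sqrt{KL}}\ge L^{-C}e^{-\sqrt{KL}}.
\]
With \eqref{glue}, this proves Proposition \ref{lower}, and the proof of Theorems \ref{thC}--\ref{thF} is complete.\qed

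\appendix

\section{Identification of the limit shape}\label{appA}

Let $a$ and $\gamma$ be given by \eqref{const}. The definitions in \cite{CNP} use the strictly convex function $\Ll_\Lambda(h_0,h_1)=\int_0^1\Ll(xh_0+h_1)\,dx$ and the solution $\tilde{\mathbf h}(q)=(\tilde h_0(q),\tilde h_1(q))$ of $\nabla\Ll_\Lambda=(q,0)$. There, $a_\beta$ is the maximizer over $u>0$ of
\[
\tilde G(u)=u\log\Gamma(\beta)-\tfrac1u\tilde h_0(u^{-2})+u\,\Ll_\Lambda\big(\tilde{\mathbf h}(u^{-2})\big),
\]
and $\gamma^*_\beta(t)=\int_0^t\Ll'\big((\frac12-x)\,\tilde h_0(a_\beta^{-2})\big)\,dx$.

Since $\Ll'(2bx-b)=-\gamma'(x)$, integration by parts gives $\nabla\Ll_\Lambda(2b,-b)=(\int_0^1\gamma,0)=(a^{-2},0)$. Hence $\tilde{\mathbf h}(a^{-2})=(2b,-b)$. By convexity, $\tilde{\mathbf h}(u^{-2})$ minimizes $u\Ll_\Lambda(h_0,h_1)-h_0/u$. Comparing with the point $(2b,-b)$, we get
\[
\tilde G(u)\le-\frac{2b}u-\frac{uK}{2b}\le-2\sqrt K.
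\]
Both inequalities are equalities at $u=a$, and the second is strict elsewhere. The maximizer is therefore $a$, and the profile is $\int_0^t\Ll'(b(1-2x))\,dx=\gamma(t)$.

\section{The order of the phase transition}\label{appB}

This appendix treats the two remaining theorems of \cite{CNP}. The method, convergence of a transfer operator to an Airy operator, is known for area-tilted walks (see \cite{ISV}). It is short here because the inverse of the transition operator is a second-order difference operator, a feature that also underlies the exact solution in \cite{BGW}.

Now $\beta>0$ is arbitrary and $V$ is the walk of law $\bP_\beta$. Set $\sigma_\beta^2=\bE_\beta U_1^2$, $A_n=\sum_{i=1}^n|V_i|$ and $\hb(\delta)=\lim_n\frac1n\log\bE_\beta e^{-\delta A_n}$ for $\delta\ge0$. We use the classical ground state identities (see \cite{K})
\[
E(\sigma):=\inf_{\|\psi\|_2=1}\int_\R\Big(\frac{\sigma^2}2\psi'^2+|t|\psi^2\Big)dt
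=-\lim_{t\to\infty}\frac1t\log\bE e^{-\sigma\int_0^t|B_u|du}=2^{-1/3}|a_1'|\sigma^{2/3}.
\]
Here $B$ is a standard Brownian motion and $a_1'$ is the first zero of $\mathrm{Ai}'$. The infimum is the same over $H^1(\R)$ and over $C_c^\infty(\R)$.

\setcounter{atheo}{0}
\begin{atheo}[Free energy equation]
If $\log\Gamma(\beta)-\delta+\hb(\delta)=0$ has a solution $\delta\ge0$, this solution is unique and equals $\tilde f(\beta)$. Otherwise $\tilde f(\beta)=0$.
\end{atheo}

\begin{atheo}[Critical asymptotics]
As $\gep\downarrow0$, $\tilde f(\beta_c-\gep)\sim(\varsigma_1\gep/\varsigma_2)^{3/2}$, where $\varsigma_1=1+e^{-\beta_c/2}/(1-e^{-\beta_c})$ and $\varsigma_2=E(\sigma_{\beta_c})$.
\end{atheo}

\begin{proof}
The transition operator $\Pi$ of $V$ on $\ell^2(\Z)$ has Fourier multiplier $(1+\sigma_\beta^2(1-\cos\theta))^{-1}$. Hence
\[
\langle u,\Pi^{-1}u\rangle=\sum_xu(x)^2+\frac{\sigma_\beta^2}2\sum_x(u(x+1)-u(x))^2.
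\]
For $\delta>0$, let $v(x)=e^{-\delta|x|/2}$ and $T=v\Pi v$. This operator is compact and positive semidefinite, with positive entries. Its norm $\rho$ is thus an eigenvalue with a positive eigenvector. With constants independent of $n$,
\[
c\rho^n\le T^n(0,0)=\bE_\beta\big[e^{-\delta A_n};V_n=0\big]\le\bE_\beta e^{-\delta A_n}=(T^nv)(0)\le C\rho^n.
\]
So $\hb(\delta)=\log\rho$, where $\rho=\|v\Pi^{1/2}\|^2=\sup_u\|vu\|^2/\langle u,\Pi^{-1}u\rangle$.

Put $\eta=\delta^{1/3}$, normalize $u$ by $\eta\sum u(x)^2=1$, and let $\psi$ be the piecewise linear function with $\psi(\eta x)=u(x)$. The formula for $\rho$ becomes
\begin{equation}\label{ray}
\frac{1-\rho}{\eta^2}=\inf_u\frac{I_1+I_2}{1+\eta^2I_1},\qquad
I_1=\frac{\sigma_\beta^2}2\int\psi'^2,\qquad
I_2=\eta\sum_x\frac{1-e^{-\eta^2|\eta x|}}{\eta^2}\,u(x)^2.
\end{equation}
Let $\delta\to0$ and $\beta\to\beta_0>0$ along any sequence. Sampling functions of $C_c^\infty(\R)$ shows that the upper limit of this infimum is at most $E(\sigma_{\beta_0})$. In particular, $I_1$ and $I_2$ stay bounded along near-minimizers. By the bound on $I_1$ and the normalization, a subsequence of the functions $\psi$ converges locally uniformly, with derivatives converging weakly in $L^2$. The bound on $I_2$ gives $\limsup\eta\sum_{|\eta x|>t}u(x)^2\le C/t$ for every $t>0$, so the limit has $L^2$ norm $1$. Lower semicontinuity and Fatou's lemma give $\liminf(I_1+I_2)\ge E(\sigma_{\beta_0})$ along this subsequence. We conclude that
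\begin{equation}\label{airy}
\hb(\delta)\sim-E(\sigma_{\beta_0})\,\delta^{2/3}\qquad(\delta\downarrow0,\ \beta\to\beta_0).
\end{equation}

By \eqref{rep}, which holds for all $\beta>0$,
\[
\sum_{L\ge1}z_Le^{-\delta(L+1)}=\sum_{n\ge2}\big(\Gamma(\beta)e^{-\delta}\big)^nT^n(0,0).
\]
For $\delta>0$, this series converges exactly when $\log\Gamma(\beta)-\delta+\hb(\delta)<0$. The last expression decreases strictly from $\log\Gamma(\beta)$ to $-\infty$ on $[0,\infty)$. It is continuous, by the convexity of $\hb$ and by \eqref{airy}. Since $\tilde f(\beta)\ge0$ is the exponential growth rate of $z_L$, Theorem A follows.

For $\beta=\beta_c-\gep$, the solution $\delta=\tilde f(\beta)$ lies in $(0,\log\Gamma(\beta)]$ and so tends to $0$. Since $(\log\Gamma)'(\beta_c)=-\varsigma_1$, we obtain $\varsigma_1\gep\sim\delta-\hb(\delta)\sim\varsigma_2\delta^{2/3}$, which is Theorem B.
\end{proof}

\end{document}
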